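\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\No}{\vec{\mathcal{N}}_2}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{defn}{Definition}

\title{The Non-Messing-Up Phenomenon for Arbitrary Families of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tenner classified the finite posets with two covers by disjoint saturated chains such that sorting along either cover keeps the other sorted. We extend this to locally finite posets, to chains that need not be saturated, to a prescribed order of the two sorts, and to any number of covers. For two covers the answer is still given by cylinders, and for any number it is given by a local rule. With three or more covers, the description by cylinders fails in every dimension, saturation becomes a real restriction, and recognizing the posets is NP-complete.
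\end{abstract}

\maketitle

\section{Introduction}

If the rows of a rectangular array are sorted, then they are still sorted after the columns have been sorted. This is the Non-Messing-Up Theorem, which is recorded by Knuth \cite{knuth} and was placed in a general setting by Gale and Karp \cite{gale}. Shellsort gives a second classical instance: a sequence that is sorted along the residue classes modulo $h$ remains so after being sorted along the residue classes modulo $k$ \cite[\S5.2.1]{knuth}.

In response to a question of Stanley, Tenner \cite{tenner} found all finite posets on which two sets of saturated chains interact as rows and columns do. She asked what happens if the poset is infinite, if the chains are not saturated, or if there are more than two sets of chains. This paper treats the three questions together. It also removes a fourth hypothesis, namely that the two sorts can be performed in either order.

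All posets here are \emph{locally finite}, meaning that their intervals are finite. Every chain is then isomorphic to an interval of $\Z$. An \emph{edge} is a covering relation $x\lessdot y$, and a \emph{step} $x\to y$ of a chain is a pair of consecutive elements of that chain. Other terminology follows \cite[Chapter~3]{ec1}.

\begin{defn}
A \emph{chain partition} $\C$ of $P$ is a partition of $P$ into chains, which need not be saturated. A labeling $\lambda:P\to\mathbb{R}$ is \emph{$\C$-sorted} if it is weakly increasing on each of these chains. To \emph{$\C$-sort} a labeling is to permute the labels within each chain so that it becomes $\C$-sorted. Only finitely many labels may cross any one step, and equally many must cross in each direction.
\end{defn}

The last requirement is automatic unless the chain is isomorphic to $\Z$, where it rules out shifts. Labels on an infinite chain cannot always be sorted, but when they can the result is unique, by Lemma~\ref{count}.

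\begin{defn}
The partition $\C'$ \emph{respects} $\C$ if $\C'$-sorting a $\C$-sorted labeling, whenever this is possible, gives a $\C$-sorted labeling. A family $\C_1,\dots,\C_d$ is \emph{non-messing-up} if each member respects every other.

The class $\N_d^*$ consists of the posets having a non-messing-up family $\C_1,\dots,\C_d$ in which every edge is a step of some chain. The class $\N_d$ is defined in the same way, but with all chains saturated. The class $\No$ is defined like $\N_2^*$, except that only $\C_2$ is required to respect $\C_1$.
\end{defn}

Thus a finite poset is in $\No$ when two rounds of sorting along disjoint chains make every labeling order-preserving. The finite members of $\N_2$ are the posets studied in \cite{tenner}. They are described using the cylinder posets $Cyl_{k,n}=\Z^2/(-k,n-k)\Z$ of \cite{postnikov}, whose order is inherited from $\Z^2$.

\begin{defn}
A \emph{grid} is a convex subposet of $\Z^2$, or of $Cyl_{k,n}$ with $2\le k\le n-2$. Its \emph{rows} and \emph{columns} are its maximal paths in the directions $e_1$ and $e_2$. A \emph{square} of the grid consists of four of its elements of the form
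\[
w,\qquad x=w+e_1,\qquad y=w+e_2,\qquad z=w+e_1+e_2 .
\]
A \emph{splitting} of a poset replaces each element $v$ by a chain of $s(v)$ elements, where $1\le s(v)\le\infty$. Elements of different chains compare as the original elements did.
\end{defn}

The restriction on $k$ makes rows and columns saturated. Nothing is lost by it, because the omitted cylinders are chains.

\begin{thm}[Tenner {\cite[Theorem~7]{tenner}}]\label{old}
A finite poset is in $\N_2$ if and only if each connected component is a splitting of a grid in which every square satisfies
\begin{equation}\label{two}
\max\{s(w),s(z)\}\le\min\{s(x),s(y)\}.
\end{equation}
\end{thm}

The extension rests on the following object. The chains of $\C_i$ and their steps are said to have \emph{color} $i$.

\begin{defn}
Fix colors $i\ne j$. A \emph{block} is a connected component of the graph on $P$ formed by the steps having both colors, and $s_{ij}(v)$ is the size of the block containing $v$. An \emph{$(i,j)$-turn} from $w$ to $z$, of \emph{width} $m$, is a path
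\[
w\xrightarrow{\ i\ }x_1\to\cdots\to x_m\xrightarrow{\ j\ }z
\]
such that $\{x_1,\dots,x_m\}$ is a block, and neither of the two chains through this block contains the other. A $(j,i)$-turn from $w$ to $z$ is \emph{opposite} to it.
\end{defn}

For saturated chains the clause about containment is automatic.

The main results are Theorems~\ref{pairs} and~\ref{families}. The first determines exactly when one chain partition respects another. It shows that Theorem~\ref{old} holds for locally finite posets, that $\N_2^*=\N_2$, and that the strictly larger class $\No$ is obtained by keeping two of the four inequalities in \eqref{two}. The second says that a family of any size is non-messing-up exactly when every turn has an opposite and is at least as wide as the blocks at its ends.

For $d\ge3$ this is a rule for the chain partitions and not a list of posets. The difference is forced. Some member of $\N_3$ does not come from a cylinder of any dimension (Theorem~\ref{nocyl}), some member of $\N_3^*$ lies in no $\N_d$ (Theorem~\ref{nosat}), and membership in $\N_d$ or $\N_d^*$ is NP-complete for each $d\ge3$ (Theorem~\ref{hard}).

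Gale and Karp \cite{gale} ask when sorting along a given partition preserves a given order. For finite sets, whether one given partition respects another is an instance of their question. The aim here, as in \cite{tenner}, is to find the structure of all the instances in which the answer is yes. The later paper \cite{tenner2} concerns a different problem, that of finding the labelings on which the two sorts commute. Splitting, restriction to convex subposets, and the test labeling in Lemma~\ref{squares} are taken or adapted from \cite{tenner}. Theorem~\ref{old} itself is not used.

Section~2 contains the preliminary results on two chain partitions, and Section~3 proves the classification. Section~4 shows what changes when there are three or more partitions. Section~5 treats a special class of posets and lists open questions.

\section{Preliminary results}

Fix two chain partitions of $P$. Call $\C_1$ \emph{red} and $\C_2$ \emph{blue}, and write $s$ for $s_{12}$. Write $x\le_i y$ if $x\le y$ and the two elements lie on one chain of $\C_i$. Sorting and turns depend only on the chains. It can therefore be assumed, in this section and in Theorem~\ref{pairs}, that the order of $P$ is generated by $\le_1$ and $\le_2$. Equivalently, every edge is a step.

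The pair is \emph{good on} a convex subposet $Q$ if the restriction of $\C_2$ to $Q$ respects the restriction of $\C_1$. For finite $Q$, this says that a red sort followed by a blue sort makes every labeling of $Q$ order-preserving.

The first lemma is a form of the zero-one principle \cite[\S5.3.4]{knuth}.

\begin{lem}\label{count}
Let $\mu$ be obtained by sorting a labeling $\lambda$ of a chain. Fix an element $x$ and a real number $t$. Call a label large if it exceeds $t$, and small otherwise. Suppose that $\lambda$ has $a$ small labels above $x$ and $b$ large labels below $x$. Let $\epsilon=1$ if $\lambda(x)$ is large, and $\epsilon=0$ otherwise.
\begin{enumerate}
\item If $\mu(x)$ is large, then $a$ is finite and $a<b+\epsilon$.
\item If $\mu(x)$ is small, then $b$ is finite and $b<a+1-\epsilon$.
\end{enumerate}
The two conclusions are incompatible, so $\mu$ is determined by $\lambda$.
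\end{lem}

\begin{proof}
Suppose that $\mu(x)$ is large, and let $m$ labels cross the gap just above $x$ in each direction. Those moving up are large, and all $a$ small labels must move down. Hence $a\le m\le b+\epsilon$. The label that ends at $x$ is large. If it came from above, then the first inequality is strict, and otherwise the second is. Part (2) is dual.
\end{proof}

\begin{lem}[cf.~{\cite[Theorem~2]{tenner}}]\label{convex}
If the pair is good on $P$, then it is good on every finite convex subposet $Q$.
\end{lem}

\begin{proof}
Let $I$ be the order ideal generated by $Q$. Extend a labeling of $Q$ by a very small constant on $I\setminus Q$ and a very large constant on $P\setminus I$. Each chain meets $I\setminus Q$, $Q$ and $P\setminus I$ in this order. So sorting the extended labeling amounts to sorting within $Q$.
\end{proof}

\begin{defn}
A chain of one color is \emph{loose} if it is contained in a chain of the other color but is not an interval of that chain. To \emph{trim} the pair is to break every loose chain into singletons. A pair with no loose chain is \emph{trimmed}.
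\end{defn}

A chain that contains a loose chain of the other color is not itself loose. Trimming creates no loose chains, and it does nothing to saturated chains.

\begin{lem}\label{trim}
Trimming does not change the order that the pair generates, the turns, or the sizes of the blocks at the ends of two opposite turns. It does not affect whether the pair is good on a finite convex subposet. If the pair is good on $P$ after trimming, then it was good on $P$ before.
\end{lem}

\begin{proof}
Each loose chain lies in a chain that survives, so the order is unchanged. The two chains of a turn are neither loose nor singletons, so the turns are unchanged. If there are opposite turns from $w$ to $z$, then both chains through $w$ and both chains through $z$ survive, and hence so do the blocks of $w$ and $z$.

On a finite convex subposet, trimming does not change the result of a red sort followed by a blue sort. Indeed, sorting a loose red chain only permutes labels within a blue chain that is about to be sorted. A loose blue chain lies in a red chain that has just been sorted, so sorting it does nothing.

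Finally, let $\lambda$ be red-sorted. Loose blue chains are already sorted, so the blue sort of $\lambda$ is the same for both pairs. If the trimmed pair is good, then the result is order-preserving, and in particular red-sorted.
\end{proof}

The next lemma shows that loose chains are the only way for saturation to fail.

\begin{lem}\label{saturated}
Suppose that the pair is trimmed and is good on every interval. Then
\begin{equation}\label{factor}
x\le z\quad\Longrightarrow\quad x\le_1 y\le_2 z\ \text{ and }\ x\le_2 y'\le_1 z\ \text{ for some } y,y',
\end{equation}
and every chain of the pair is saturated.
\end{lem}

\begin{proof}
Label $x$ by $1$ and the rest of $[x,z]$ by $0$. The two sorts must carry the $1$ to $z$, which gives $y$. Labeling $z$ by $0$ and the rest by $1$ gives $y'$. The remainder of the proof uses only \eqref{factor} and the absence of loose chains. These hypotheses are self-dual and symmetric in the colors.

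Call a red step \emph{long} if it is not an edge. Let $x\to z$ be long, and let $x<v<z$. If $x\le_1y\le_2v$, then $y<z$, and so $y=x$. Thus $x\le_2v$, and dually $v\le_2z$. Hence all of $[x,z]$ lies on one blue chain $B$. Moreover,
\begin{equation}\label{trap}
\text{if $x<v<z$ and $v\to v'$ is a red step, then $v'\in B$.}
\end{equation}
To see this, write $x\le_1y\le_2v'$. If $y=x$, then $v'\in B$. Otherwise $z\le v'$, and $z\ne v'$ because $z$ has only one red predecessor. Then $v\to v'$ is long, so its ends lie on the same blue chain.

The red chain of $x$ is not loose, so it is not contained in $B$. After dualizing if necessary, it has a step $p\to p'$ with $z\le p\in B$ and $p'\notin B$. Keep $p$ fixed. Among all long red steps with ends in $B$ and upper end at most $p$, choose $x\to z$ anew so that $z$ is as large as possible.

Let $v$ be the predecessor of $z$ in $B$, so that $x<v<z$. Write $v\le_1y\le_2p'$. Since $y\notin B$, the element $v$ has a red successor $v'$. By \eqref{trap}, $v'\in B$. Also $v'\ne z$, so $v'>z$ and the step $v\to v'$ is long. The choice of $z$ forces $v<p<v'$. Now \eqref{trap}, applied to the long step $v\to v'$, gives $p'\in B$, a contradiction.
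\end{proof}

The blocks divide each chain into intervals. For a block $W$, let $\rho W$ and $\beta W$ be the next blocks on its red and blue chains, when they exist. Then $\rho$ and $\beta$ are partial injections, and $\rho W\ne\beta W$. They generate a partial order on the blocks, and $P$ is a splitting of this poset. An equality of partial maps will always include equality of their domains.

\begin{lem}\label{squares}
Suppose that the pair is trimmed and is good on every interval. Then
\begin{equation}\label{blockrule}
\rho\beta=\beta\rho,\qquad\text{and}\qquad |W|\le|\beta W|,\quad |\rho\beta W|\le|\rho W|\quad\text{whenever $\rho\beta W$ exists.}
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{saturated}, the implication \eqref{factor} holds for blocks, and $\rho W$ and $\beta W$ cover $W$. Let $X=\rho W$ and $Z=\beta X$. The first claim is that $Y=\beta W$ exists and that $Y\le_1Z$.

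Write $W\le_2Y'\le_1Z$. If $Y'=W$, then $X$ and $Z$ lie on one red chain, so the edge joining them has both colors, which is impossible. Thus $Y$ exists and $Y\le Z$. Next write $Y\le_1V\le_2Z$. If $V\ne Z$, then $V\le_2X$. This gives $W<Y<X$, although $X$ covers $W$. So $V=Z$, proving the claim.

Since $\beta$ is injective, $Y\ne Z$. Hence $T=\rho Y$ exists and $T\le Z$. Applying the claim to $W,Y,T$ with the colors reversed gives $X\le_2T$, and $X\ne T$ because $\rho$ is injective. Therefore $Z\le T$, so $T=Z$. The same argument with the colors reversed completes the proof that $\rho\beta=\beta\rho$.

The blocks $X$ and $Y$ are finite, and they are the only blocks strictly between $W$ and $Z$. Take a finite final segment $W'$ of $W$ and a finite initial segment $Z'$ of $Z$, both nonempty. Then $W'\cup X\cup Y\cup Z'$ is an interval of $P$. Its red chains are $W'\cup X$ and $Y\cup Z'$, and its blue chains are $W'\cup Y$ and $X\cup Z'$. Label $W'\cup X$ by $1$ and $Y\cup Z'$ by $0$, and perform the blue sort.

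The bottom of $X$ now has label $0$. So the top of $W'$ must have label $0$, which means that $|W'|\le|Y|$. Similarly the top of $Y$ has label $1$, so the bottom of $Z'$ must have label $1$, which means that $|Z'|\le|X|$.
\end{proof}

The last lemma produces the cylinder. Szczesny \cite{szczesny} identified finite connected systems of commuting partial injections with skew shapes when they admit a grading by $\Z^d$. No grading is assumed here.

\begin{lem}\label{cylinder}
Let $\rho$ and $\beta$ be commuting partial injections of a set $Q$. Suppose that the digraph with arcs $q\to\rho q$ and $q\to\beta q$ is connected and has no directed cycle. Then $Q$, ordered by reachability, is a convex subposet of $\Z^2$ or of some $Cyl_{k,n}$ with $0<k<n$. The maps $\rho$ and $\beta$ are the translations by $e_1$ and $e_2$, defined exactly when the result lies in $Q$.
\end{lem}

\begin{proof}
Call the maximal $\beta$-paths columns. By commutativity, the part of a column $C$ on which $\rho$ is defined is an initial segment. If it is nonempty, then $\rho$ maps it isomorphically onto a final segment of a single column $C^+$. The inverses of $\rho$ and $\beta$ also commute, so $C\mapsto C^+$ is injective. By connectivity, the columns can be listed as $C_i$, with $i$ ranging over an interval of $\Z$ and $C_{i+1}=C_i^+$. Either the list has no repetition, or it is indexed by $\Z$ and has some least period $k$.

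Parametrize the columns successively by intervals $J_i$ of integers, writing $C_i=\{\phi(i,j):j\in J_i\}$, so that
\[
\phi(i,j+1)=\beta\phi(i,j)\qquad\text{and}\qquad\phi(i+1,j)=\rho\phi(i,j)
\]
whenever the right sides exist. An initial segment of $J_i$ is matched with a final segment of $J_{i+1}$. So $J_i\cap J_{i+1}$ is exactly the matched part, and both $\inf J_i$ and $\sup J_i$ weakly decrease with $i$. Hence $D=\{(i,j):j\in J_i\}$ is convex in $\Z^2$. In particular, comparable points of $D$ are joined by a directed lattice path in $D$.

If the list has no repetition, then $\phi$ identifies $D$ with $Q$. Otherwise there is an integer $l$ with $\phi(k,j-l)=\phi(0,j)$ for all $j\in J_0$. The parametrization of a column determines those of its neighbors, so $\phi(i+k,j-l)=\phi(i,j)$ throughout $D$. Thus $Q=D/(k,-l)\Z$. If $l\le0$, then a lattice path from $(0,j)$ to $(k,j-l)$ gives a directed cycle in $Q$. So $l>0$, and $Q$ is convex in $Cyl_{k,k+l}$.
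\end{proof}

\section{Characterization of non-messing-up families}

The classification is first proved for an ordered pair of partitions. Larger families are then handled one pair at a time.

\begin{thm}\label{pairs}
Let $\C_1$ and $\C_2$ be chain partitions that generate the order of a locally finite poset $P$. The following are equivalent.
\begin{enumerate}
\item $\C_2$ respects $\C_1$.
\item The same is true of their restrictions to every interval of $P$.
\item Every turn has an opposite. For opposite turns from $w$ to $z$, the $(2,1)$-turn has width at least $s(w)$, and the $(1,2)$-turn has width at least $s(z)$.
\item After trimming, each connected component of $P$ is a splitting of a grid, with $\C_1$ coming from the rows and $\C_2$ from the columns, and every square satisfies
\begin{equation}\label{one}
s(w)\le s(y)\qquad\text{and}\qquad s(z)\le s(x).
\end{equation}
\end{enumerate}
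\end{thm}

\begin{proof}
Lemma~\ref{convex} shows that (1) implies (2). By Lemma~\ref{trim}, the other implications need only be proved for a trimmed pair. In a trimmed pair, a chain contained in a chain of the other color is a single block. So the containment clause in the definition of a turn is automatic, and (3) is the same as \eqref{blockrule}. Lemma~\ref{squares} now shows that (2) implies (3).

Assume (3), and apply Lemma~\ref{cylinder} to the blocks of a connected component. This gives (4), unless the cylinder has $k=1$ or $n-k=1$. In that case the component is a single chain of one color. Each chain of the other color in it is then a single block, so the component can be placed on one row or column of $\Z^2$ instead. Conversely, assume (4). The blocks are the chains created by the splitting, and $\rho$ and $\beta$ are translations, which commute by convexity. Thus (4) implies \eqref{blockrule}.

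It remains to deduce (1) from \eqref{blockrule}. Let $\lambda$ be red-sorted, let $\mu$ be its blue sort, and suppose that $\mu(x)>\mu(y)$ for a red step $x\to y$. Call a label large if it exceeds $\mu(y)$, and small otherwise. The step is not blue, so $x$ is the top of a block $W_0$, and $y$ is the bottom of $X_0=\rho W_0$.

For $j\in\Z$, put $W_j=\beta^jW_0$ and $X_j=\beta^jX_0$. Let $J$ be the interval of those $j$ for which both exist. Commutativity shows that $J$ contains every $j\le0$ for which $W_j$ exists and every $j\ge0$ for which $X_j$ exists. It also gives $X_j=\rho W_j$ for $j\in J$. By \eqref{blockrule}, $|W_j|$ weakly increases and $|X_j|$ weakly decreases on $J$.

Call $j\in J$ \emph{high} if $\lambda$ has a large label on $W_j$, and \emph{low} otherwise. If $j$ is high, then $\lambda$ is large on all of $X_j$, because it is red-sorted. Lemma~\ref{count}, applied at $x$ and at $y$, therefore gives
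\[
\sum_{\substack{j>0\\ j\text{ low}}}|W_j|<\sum_{\substack{j\le0\\ j\text{ high}}}|W_j|
\qquad\text{and}\qquad
\sum_{\substack{j<0\\ j\text{ high}}}|X_j|<\sum_{\substack{j\ge0\\ j\text{ low}}}|X_j|,
\]
with both left sides finite. In each inequality, every term on the left is at least as large as every term on the right. So the right side has more terms.

Let $a$ be the number of positive low indices and $b$ the number of negative high indices. Both are finite. If $0$ is high, then $a<b+1$ and $b<a$. If $0$ is low, then $a<b$ and $b<a+1$. Each case is impossible, so $\mu$ is red-sorted.
\end{proof}

\begin{cor}\label{classes}
Let $P$ be a locally finite poset.
\begin{enumerate}
\item $P\in\No$ if and only if each connected component is a splitting of a grid satisfying \eqref{one}.
\item $P\in\N_2^*$ if and only if each connected component is a splitting of a grid satisfying \eqref{two}.
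\end{enumerate}
In both cases the chains can be taken to be saturated. In particular, $\N_2^*=\N_2$.
\end{cor}

\begin{proof}
The first statement is immediate from Theorem~\ref{pairs}. Trimming is symmetric in the colors, and \eqref{one} together with its color reversal is \eqref{two}. This gives the second.
\end{proof}

\begin{thm}\label{families}
For every $d$, chain partitions $\C_1,\dots,\C_d$ of a locally finite poset form a non-messing-up family if and only if the following holds for all $i\ne j$:
\begin{quote}
Every $(i,j)$-turn from $w$ to $z$ has an opposite turn, and has width at least $\max\{s_{ij}(w),s_{ij}(z)\}$.
\end{quote}
Equivalently, for all $i\ne j$, each connected component of the poset generated by $\C_i$ and $\C_j$ is, after trimming, a splitting of a grid that satisfies \eqref{two} and whose rows and columns give the two partitions.
\end{thm}

\begin{proof}
The poset generated by $\C_i$ and $\C_j$ is locally finite. Apply Theorem~\ref{pairs} to it, once for each order of the two colors.
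\end{proof}

Two consequences will be used below. The second extends \cite[Lemma~3]{tenner}.

\begin{cor}\label{tools}
Let $\C_1,\dots,\C_d$ consist of saturated chains, and suppose that every edge has a color.
\begin{enumerate}
\item If no edge has two colors, then the family is non-messing-up if and only if the successor maps $\sigma_1,\dots,\sigma_d$ of the partitions commute.
\item If every turn has an opposite, then each interval that is a chain lies in a single chain of the family.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), all blocks are singletons, and the turns are the paths of two edges with different colors.

For (2), let $x_0\lessdot\cdots\lessdot x_r$ be the longest initial segment of the interval that lies in one chain, say of color $i$. Suppose that there is a next edge $x_r\lessdot x_{r+1}$, and let $j$ be one of its colors. By maximality, this edge lacks color $i$, and some earlier edge lacks color $j$. The last such edge begins an $(i,j)$-turn ending at $x_{r+1}$. An opposite turn would be a second saturated chain with the same ends, which is impossible.
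\end{proof}

\begin{example}
The inclusion $\N_2\subseteq\No$ is strict. Consider the poset with edges
\[
w'\lessdot w\lessdot x\lessdot x',\qquad w\lessdot y\lessdot y'\lessdot z,\qquad x\lessdot z .
\]
It comes from the Young diagram of shape $(3,2)$ by splitting both cells of the first column in two. This satisfies \eqref{one}, so the poset is in $\No$. Suppose that it is in $\N_2$. By Corollary~\ref{tools}, the intervals $[w',x']$ and $[w',y]$ each lie in one chain, say red and blue respectively. Then $w,x,z$ is a turn of width $1$, while $s(w)=2$. This contradicts Theorem~\ref{families}.
\end{example}

\section{Three or more chain partitions}

Adding the partition into singletons to a family shows that $\N_d\subseteq\N_{d+1}$ and $\N_d^*\subseteq\N_{d+1}^*$. So the first two results of this section apply to every $d\ge3$. Singleton chains are omitted when partitions are listed.

\subsection{Cylinders do not suffice}

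Theorem~\ref{old} suggests that the connected members of $\N_d$ might be splittings of convex subposets of higher cylinders $\Z^d/L$. Every such cylinder is a partially ordered abelian group, so the next result disproves this, even if the dimension is allowed to exceed $d$. The example is modeled on the monomial basis of the local Jacobian algebra of $x^4+y^4+z^4-xyz$.

\begin{thm}\label{nocyl}
There is a connected poset in $\N_3$, with eleven elements, that is not a splitting of a convex subposet of any partially ordered abelian group.
\end{thm}

\begin{proof}
Let $T$ have the elements $\hat0,\hat1$ and $a_i,b_i,c_i$ for $i=1,2,3$. For $\{i,j,k\}=\{1,2,3\}$, let $\C_i$ consist of the chains
\[
\hat0\lessdot a_i\lessdot b_i\lessdot c_i\lessdot\hat1,\qquad a_j\lessdot c_k,\qquad a_k\lessdot c_j .
\]
These are all of the edges of $T$, and each has one color. The map $\sigma_i\sigma_j$ sends $\hat0$ to $c_k$ and $a_k$ to $\hat1$, and it is undefined elsewhere. This is symmetric in $i$ and $j$, so $T\in\N_3$ by Corollary~\ref{tools}.

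Every edge of $T$ shares its lower end or its upper end with another edge. So no edge can come from splitting an element, and it suffices to show that $T$ itself is not convex in a partially ordered abelian group. Suppose that it is, and translate so that $\hat0=0$. Each interval $[u,v]$ is then preserved by the involution $g\mapsto u+v-g$.

The three-element intervals $[0,b_i]$ and $[a_i,c_i]$ give $b_i=2a_i$ and $c_i=3a_i$. The involution of $[0,c_i]=\{0,a_i,b_i,a_j,a_k,c_i\}$ therefore exchanges $a_i$ and $b_i$. It does not fix $a_j$, because $2a_j=b_j\ne c_i$. Hence $3a_i=a_j+a_k$. Summing over $i$ gives $a_1+a_2+a_3=0$, which is impossible for positive elements.
\end{proof}

\subsection{Saturation matters}

The equality $\N_2^*=\N_2$ does not extend to three partitions, even if more saturated partitions are allowed in exchange.

\begin{thm}\label{nosat}
There is a poset in $\N_3^*$, with ten elements, that does not belong to $\N_d$ for any $d$.
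\end{thm}

\begin{proof}
Write chains as words, from bottom to top, and let $U$ be the poset generated by
\[
\C_1=\{axu,\ bf,\ pt,\ qv\},\qquad
\C_2=\{bxv,\ aq,\ fu,\ gt\},\qquad
\C_3=\{apqv,\ xt,\ bg\}.
\]
Every step except $aq$ is an edge. The turns have width $1$ and form four opposite pairs:
\[
\begin{array}{ll}
\text{colors $1,2$:} & \{axv,\ aqv\}\ \text{ and }\ \{bxu,\ bfu\};\\
\text{colors $1,3$:} & \{axt,\ apt\};\\
\text{colors $2,3$:} & \{bxt,\ bgt\}.
\end{array}
\]
The path $aqv$ is not a $(2,3)$-turn, because the chain $aq$ is contained in $apqv$. The only block with more than one element is $\{q,v\}$, for the colors $1$ and $3$, and no turn in these colors starts or ends there. So $U\in\N_3^*$ by Theorem~\ref{families}.

Now suppose that $U\in\N_d$, and consider the colors given by a saturated family. The intervals $axu$ and $bxv$ are chains, so by Corollary~\ref{tools} they lie in chains of some colors $i$ and $j$. Then $axv$ is an $(i,j)$-turn, and its opposite can only be $apqv$. Thus the edge $ap$ has color $j$ but not $i$, and the edge $pq$ has both.

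Let $k$ be a color of $pt$. Then $pq$ lacks color $k$, and $pt$ lacks color $j$. If $ap$ has color $k$, then $apq$ is a $(k,i)$-turn. It has no opposite, since $[a,q]$ is a chain. If $ap$ lacks color $k$, then $apt$ is a $(j,k)$-turn, whose opposite can only be $axt$. This gives $xt$ the color $j$, which is already used by $xv$.
\end{proof}

\subsection{Recognition}

In this subsection all posets are finite. There is a weaker way to extend the non-messing-up property to $d$ partitions. Let $\W_d$ be the class of posets with $d$ chain partitions such that sorting once along each of them, in any order, makes every labeling order-preserving. Then $\N_d\subseteq\N_d^*\subseteq\W_d$ for finite posets. The hardness result below holds for all of these definitions.

\begin{thm}\label{hard}
Membership in $\N_2$ and in $\No$ can be decided in polynomial time. For each fixed $d\ge3$, membership in $\N_d$ and in $\N_d^*$ is NP-complete. Moreover, membership in any class between $\N_d$ and $\W_d$ is NP-hard, even for posets with no chain of four elements.
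\end{thm}

\begin{proof}
Let $d=2$. By Corollary~\ref{classes}, only saturated chains need be considered. Call an edge \emph{free} if it shares neither its lower end nor its upper end with another edge. An edge that is not free must have exactly one color. A \emph{string} is a maximal path of free edges, possibly a single element.

Suppose that a coloring satisfies the relevant rule, in Theorem~\ref{pairs}(3) or Theorem~\ref{families}. A string together with an adjacent non-free edge is an interval and a chain. By Corollary~\ref{tools}, a string adjacent to non-free edges of both colors is therefore a block. Now give both colors to every free edge. Each turn of the new coloring was already a turn. Its opposite begins and ends with non-free edges, so it remains a turn, and the blocks at its two ends are unchanged. Thus the rule still holds, and it can be assumed that the blocks are the strings.

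It remains to choose one of two colors for each non-free edge. Two edges with the same lower end or the same upper end must receive different colors. Consider a path consisting of a non-free edge, a string, and a non-free edge. Its first and last edges may receive different colors only if there is a second such path with the same ends and the required inequalities hold between the sizes of the four strings. The second path is then automatically an opposite turn. Each of these constraints involves two edges, so the problem is an instance of 2-SAT.

Now fix $d\ge3$. The rule in Theorem~\ref{families} can be checked in polynomial time, so both membership problems are in NP. Hardness is proved by reduction from the NP-complete problem of properly $d$-coloring the vertices of a graph $G$ \cite{gj}. Assume that $G$ has no loops or isolated vertices.

The poset $P_G$ has an element $t_e$ for each edge $e$ of $G$. For each vertex $v$, with incident edges $e_1,\dots,e_m$, it has further elements with the covering relations
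\[
\begin{array}{ll}
a_r\lessdot b_r\lessdot t_{e_r} & (1\le r\le m),\\[2pt]
a_r,a_{r+1}\lessdot p_r\lessdot q_r\quad\text{and}\quad b_r,b_{r+1}\lessdot q_r & (1\le r<m).
\end{array}
\]
Finally, attach new pendant elements above each $a_r$ and below each $q_r$, so that $a_r$ has exactly $d$ upper covers and $q_r$ has exactly $d$ lower covers. There is no chain of four elements. It suffices to show that $P_G\in\N_d$ if $G$ is $d$-colorable, and that $G$ is $d$-colorable if $P_G\in\W_d$.

Suppose that $G$ is properly colored. For a vertex $v$ of color $c$, choose two other colors $c'$ and $c''$. Give color $c$ to the edges $a_rb_r$, $b_rt_{e_r}$ and $p_rq_r$. Give color $c'$ to $a_rp_r$ and $b_rq_r$, and color $c''$ to $a_{r+1}p_r$ and $b_{r+1}q_r$. Use the remaining colors on the pendant edges. Edges with a common lower end or a common upper end have different colors, so this defines $d$ partitions into saturated chains. Each path of two differently colored edges is one side of a four-element interval in which opposite edges have equal colors. Hence the successor maps commute, and $P_G\in\N_d$.

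Conversely, suppose that $P_G\in\W_d$. As in Lemma~\ref{convex}, the defining property passes to intervals. In particular, every edge has a color. By counting, each edge going up from some $a_r$ or down from some $q_r$ has exactly one color, and every chain through $a_r$ contains an upper cover of $a_r$.

Write $a=a_r$, $b=b_r$ and $t=t_{e_r}$, and let $c$ be the color of $ab$. A chain of any other color through $a$ meets $[a,t]=\{a,b,t\}$ only in $a$. On this interval, label $a$ by $1$ and the other elements by $0$, and sort color $c$ last. The $1$ must reach $t$, so $a$, $b$ and $t$ lie on one chain of color $c$.

Let $(p,q)$ be $(p_r,q_r)$ or $(p_{r-1},q_{r-1})$, so that $[a,q]=\{a,b,p,q\}$. The chain just found omits $q$, which is incomparable to $t$. So $bq$ has a color $c'\ne c$, and the chain of color $c'$ through $b$ omits $a$. Suppose that $pq$ does not have color $c$. Label $q$ by $0$ and the rest of $[a,q]$ by $1$. Sort color $c$ first and color $c'$ second. The $0$ stays at $q$, then moves to $b$, and can never reach $a$. This is a contradiction, so $pq$ has color $c$.

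It follows that the edges $a_rb_r$ belonging to a vertex $v$ all have one color $c(v)$, and that every edge $b_rt_{e_r}$ has this color too. If $e=uv$, then the two edges below $t_e$ share no color. Therefore $c(u)\ne c(v)$, and $G$ is $d$-colorable.
\end{proof}

Unless $\mathrm{P}=\mathrm{NP}$, then, no description of $\N_d$ for $d\ge3$ can be tested efficiently on the poset alone.

\section{Further directions}

\subsection{Posets whose intervals are chains}

On restricted classes of posets, Theorem~\ref{families} can still give a description that does not mention the partitions. The following case includes every finite poset whose Hasse diagram is a tree.

\begin{thm}
Let $P$ be a finite poset in which every interval is a chain. Then $P\in\N_d$ if and only if no element lies on more than $d$ maximal chains, and no element is both above two minimal elements and below two maximal elements.
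\end{thm}

\begin{proof}
Suppose that $P\in\N_d$. Every maximal chain is an interval, so it is a member of some $\C_i$ by Corollary~\ref{tools}. This gives the first condition. Suppose that an element is above minimal elements $a\ne a'$ and below maximal elements $b\ne b'$. Then $[a,b]$ and $[a',b']$ have different colors and meet in a block. They form a turn inside the chain $[a,b']$, and this turn has no opposite.

Conversely, assume both conditions, and discard isolated elements. Regard the maximal chains as the edges of a bipartite graph on the minimal and maximal elements. Its degrees are at most $d$, so it has a proper edge coloring with $d$ colors by K\H{o}nig's theorem \cite{konig}. By the second condition, two maximal chains that meet share an end, and their intersection is an initial or final segment of both. So chains of one color are disjoint, and adding singletons gives $d$ chain partitions with no turns. Theorem~\ref{families} now applies.
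\end{proof}

\subsection{Open questions}

Local finiteness has been assumed throughout. Posets with infinite intervals, such as $\mathbb{R}^2$, would require a different notion of sorting and are not treated here.

Theorem~\ref{hard} shows that $\W_d$ is hard to recognize for $d\ge3$, but this paper does not classify the families of partitions that place a poset in $\W_d$. Is there a local rule for them, or at least a polynomial-time test?

Finally, Corollary~\ref{classes} determines the finite posets that can be sorted in two rounds. With three rounds in one fixed order, a later sort may repair damage done by an earlier one, and the arguments above do not apply. It would be interesting to know whether those posets are also hard to recognize.

\end{document}
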